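\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\ep}{\epsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathbb S^n}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Bubble towers around a thin hole]{A short proof of the Kim--Pistoia theorem\\ on bubble towers around a thin hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim and Pistoia constructed towers of $k$ bubbles with alternating signs for the equation $-\dv(a\nabla u)=a|u|^{4/(n-2)}u$ in a domain of $\R^n$, $n\ge4$, with a small hole. We give a short, complete proof. We split the problem into $k$ equations on the round sphere, all with the same explicit linear part, and solve them by one pointwise lemma, dominated convergence and Schauder's theorem. The argument also covers $n=3$.
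\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge3$, be a smooth bounded domain, let $\xi_0\in\Omega$, and let $a\in C^2(\overline\Omega)$ be positive on $\overline\Omega$. Put $p=\frac{n+2}{n-2}$, $m=\frac{n-2}2$ and $f(s)=|s|^{p-1}s$. We study
\begin{equation}\label{P}
-\dv(a\nabla u)=af(u)\ \text{ in }\Omega_\ep:=\Omega\setminus\overline{B(\xi_0,\ep)},\qquad u=0\ \text{ on }\partial\Omega_\ep .
\end{equation}
The \emph{bubbles} are the following solutions of $-\Delta U=U^p$ in $\R^n$:
\[
U_{d,\zeta}(y)=\alpha\Big(\frac{d}{d^2+|y-\zeta|^2}\Big)^{m},\qquad \alpha=(n(n-2))^{m/2},\quad d>0,\ \zeta\in\R^n .
\]

\begin{thm}\label{main}
Let $n\ge3$, $k\ge1$ and $\nabla a(\xi_0)\neq0$. For every small $\ep>0$, problem \eqref{P} has a solution $u_\ep$ such that, as $\ep\to0$,
\[
u_\ep=\sum_{i=1}^k(-1)^iU_{\delta_i,\xi_i}+o(1)\ \text{ in }H^1(\Omega_\ep),\qquad
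\ep^{-\frac{(n-2)+2(i-1)}{(n-1)+2(k-1)}}\,(\delta_i,\ \xi_i-\xi_0)\to(d_i^*,\zeta_i^*)
\]
for some $d_i^*>0$ and $\zeta_i^*\in\R^n$. If $k\ge2$, then $u_\ep$ changes sign.
\end{thm}

For $n\ge4$ this is the main theorem of Kim and Pistoia \cite[Theorem 1.1]{KP}, with two necessary corrections to its wording in the arXiv version. First, the hypothesis $\nabla a(\xi_0)\ne0$ is not printed there, although the proof uses it: \cite[Section 4]{KP} divides by $|\nabla a(\xi_0)|$. Section~\ref{nec} shows that the statement is false without it. Second, for $k=1$ a solution of this form cannot change sign, by the argument that opens the proof of Proposition~\ref{counter}.

The gradient hypothesis is automatic in the application to supercritical problems. Let $\ell=\ell_1+\dots+\ell_r$ with integers $\ell_j\ge1$, let $N=n+\ell$, and suppose $\overline\Omega\subset(0,\infty)^r\times\R^{n-r}$. Define $\Pi:\R^N\to\R^n$ by $\Pi(y^1,\dots,y^r,x')=(|y^1|,\dots,|y^r|,x')$, where $y^j\in\R^{\ell_j+1}$. Then $\mathcal D_\ep=\Pi^{-1}(\Omega_\ep)$ is $\Pi^{-1}(\Omega)$ minus the closed $\ep$-neighbourhood of the product of spheres $\Pi^{-1}(\xi_0)$.

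\begin{cor}\label{cor}
Let $1\le\ell\le N-3$ and $k\ge1$. For small $\ep$, the Dirichlet problem for $-\Delta v=|v|^{4/(N-\ell-2)}v$ in $\mathcal D_\ep$ has a solution $v_\ep=u_\ep\circ\Pi$ with $v_\ep=\sum_i(-1)^iU_{\delta_i,\xi_i}\circ\Pi+o(1)$ in $H^1(\mathcal D_\ep)$, where $\delta_i,\xi_i$ are as in Theorem~\ref{main}.
\end{cor}

\begin{proof}
Take $a=x_1^{\ell_1}\cdots x_r^{\ell_r}$, whose gradient does not vanish in $\Omega$. Then $\Delta(u\circ\Pi)=(a^{-1}\dv(a\nabla u))\circ\Pi$ and $\|u\circ\Pi\|_{H^1(\mathcal D_\ep)}\le C\|u\|_{H^1(\Omega_\ep)}$.
\end{proof}

\subsection*{Previous results}
For $a\equiv1$, Coron \cite{Co} found a positive solution. Towers, with other rates when $n\ge4$, were built by Musso and Pistoia \cite{MP} and by Ge, Musso and Pistoia \cite{GMP}. Clapp, Faya and Pistoia \cite{CFP} obtained one bubble for $-\Delta u=Q(x)u^p$ when $n\ge3$ and $\nabla Q(\xi_0)\ne0$. Kim and Pistoia \cite{KP} proved Theorem~\ref{main} for $n\ge4$ and Corollary~\ref{cor} for $\ell\le N-4$; see also the survey \cite{CP}. We know of no other proof.

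Their proof requires the uniform invertibility of the operator linearized at the whole tower, which is shown by a blow-up argument. It also requires expansions of the projected bubbles and of their derivatives, a remainder that depends differentiably on the parameters, a $C^1$ expansion of the reduced energy, and the evaluation of a Hessian determinant. Several of these steps are referred to \cite{GMP,KP2}.

\subsection*{What is new}
Our proof needs none of these steps. We cut $\Omega_\ep$ into $k$ annular regions and assign the nonlinearity on the $i$th region to the $i$th bubble. We then lift each bubble to the sphere by its own stereographic projection. This has three effects.
\begin{itemize}
\item The only linearized operator to invert is $-\Delta_{\Sn}-n$. It does not depend on $\ep$, on $k$ or on the parameters.
\item All interactions, including those with the hole and the outer boundary, are given by one pointwise statement (Lemma~\ref{point}). The reduced equations follow by dominated convergence.
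\item Parameters and remainders are found together by Schauder's theorem, so the remainder is never differentiated with respect to the parameters.
\end{itemize}
A change of variables also makes the Hessian of the reduced function block diagonal. The whole proof for $n\ge4$ is in Sections \ref{prelim}--\ref{fix}; it quotes only classical linear elliptic theory and Schauder's theorem. Section~\ref{three} adds the case $n=3$, that is, $\ell=N-3$, which appears to be new.

The scales and, for $n\geq4$, the reduced function are those of \cite{KP}. The annuli are used in \cite{GMP,KP} to estimate integrals. The idea of writing one equation per bubble and applying Schauder's theorem comes from the gluing construction of parabolic towers by del Pino, Musso and Wei \cite{DMW}. Pointwise control of the remainder relative to the tower appears in Premoselli's work \cite{Pr}, where it rests on a bubble-tree analysis of the linearized equation.

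\section{Preliminaries}\label{prelim}

We normalize $\xi_0=0$ and $a(0)=1$, and put $\omega=(n-2)|\mathbb S^{n-1}|$. Until Section~\ref{three} we assume $n\ge4$; this is used only for \eqref{H}.

\subsection*{Removing the weight}
The substitution $w=\sqrt a\,u$ turns \eqref{P} into
\begin{equation}\label{Pw}
Lw=Kf(w)\ \text{ in }\Omega_\ep,\qquad w=0\ \text{ on }\partial\Omega_\ep,
\end{equation}
where $L=-\Delta+q$, $q=\Delta\sqrt a/\sqrt a\in C(\overline\Omega)$ and $K=a^{-2/(n-2)}$. Since $L(\sqrt a\,u)=-a^{-1/2}\dv(a\nabla u)$, the operator $L$ has the following classical properties.
\begin{itemize}
\item It is coercive on $H^1_0(\Omega)$, obeys the comparison principle, and $L\sqrt a=0$.
\item Its Dirichlet problem in $\Omega$ or $\Omega_\ep$, with bounded right side and continuous boundary data, has a unique solution in $W^{2,n}_{\rm loc}$ that is continuous up to the boundary. This solution depends continuously on the data in the sup norm \cite[Chapter 9]{GT}.
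\item Its Green function in $\Omega$ is positive and at most $C|x-x'|^{2-n}$ \cite[Theorem 1.1]{GW}.
\end{itemize}
Let $G$ be $\omega$ times this Green function with pole at $0$. Since $\Delta(G-|x|^{2-n})=qG=O(|x|^{2-n})$,
\begin{equation}\label{G}
0<|x|^{n-2}G(x)\le C,\qquad |x|^{n-2}G(x)\to1\ \text{ as }x\to0 .
\end{equation}

\subsection*{The sphere}
For $z=(d,\zeta)$, consider the inverse stereographic projection
\[
\pi_z:\R^n\to\Sn,\qquad \pi_z(y)=\frac{\big(|y-\zeta|^2-d^2,\ 2d(y-\zeta)\big)}{d^2+|y-\zeta|^2}.
\]
It pulls the round metric back to $\frac4{n(n-2)}U_z^{p-1}|dy|^2$, and so the round measure to $c_nU_z^{p+1}dy$. Put $\cA=\frac{4}{n(n-2)}(-\Delta_{\Sn}-n)$. The covariance of the conformal Laplacian and a direct differentiation give
\begin{equation}\label{conf}
-\Delta\big[U_z\,(1+\psi)\circ\pi_z\big]=U_z^p\,(1+p\psi+\cA\psi)\circ\pi_z,\qquad \nabla_zU_z=\frac md\,U_z\,\pi_z .
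\end{equation}
The kernel of $\cA$ is spanned by the $n+1$ coordinate functions. Let $T$ be zero on this kernel and equal to $\cA^{-1}$ on its orthogonal complement. Then $T$ is self-adjoint in $L^2(\Sn)$. It is bounded from $L^n(\Sn)$ to $W^{2,n}(\Sn)$, hence compact from $L^n(\Sn)$ to $C(\Sn)$. We write $\|\cdot\|_s$ for the norm of $L^s(\Sn)$.

\subsection*{The reduced function}
From now on $z=(z_1,\dots,z_k)$ with $z_i=(d_i,\zeta_i)\in(0,\infty)\times\R^n$, and
\[
\lambda_i=U_{z_i}(0),\qquad \kappa_i=\lim_{|y|\to\infty}|y|^{n-2}U_{z_i}(y)=\alpha d_i^m .
\]
Evaluate the identity $\omega U_{z_i}=|\cdot|^{2-n}*U_{z_i}^p$ at infinity and at $0$, and use the symmetry of $U_{z_i}$ about $\zeta_i$. With $I=\int_{\R^n}U_{1,0}^{p+1}$, this gives
\begin{equation}\label{int}
\int_{\R^n} U_{z_i}^p=\omega\kappa_i,\qquad \int_{\R^n}|y|^{2-n}U_{z_i}^p=\omega\lambda_i,\qquad \int_{\R^n} y\,U_{z_i}^{p+1}=I\zeta_i .
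\end{equation}

\begin{lemma}\label{crit}
For every $b\in\R^n\setminus\{0\}$ and $\beta\in\R$, the function
\[
\Psi(z)=b\cdot\zeta_1+\beta d_1+\sum_{i=1}^{k-1}\lambda_i\kappa_{i+1}+\frac12\lambda_k^2
\]
has a nondegenerate critical point $z^*$.
\end{lemma}

\begin{proof}
Use the global coordinates $\sigma_i=\zeta_i/d_i$ and $t_i=\log\frac{d_{i+1}}{d_i(1+|\sigma_i|^2)}$, where $d_{k+1}$ stands for $1$. Then
\[
\Psi=Q(\sigma)\,e^{-(t_1+\dots+t_k)}+\alpha^2\sum_{i<k}e^{mt_i}+\frac{\alpha^2}2e^{2mt_k},\qquad
Q(\sigma)=\frac{b\cdot\sigma_1+\beta}{1+|\sigma_1|^2}\,\prod_{i\ge2}\frac1{1+|\sigma_i|^2}.
\]
As $b\ne0$, the first factor of $Q$ has a positive maximum $\gamma$, at a point $\sigma_1^*$. The nonnegative quadratic $\gamma(1+|\sigma_1|^2)-b\cdot\sigma_1-\beta$ vanishes at $\sigma_1^*$, so it equals $\gamma|\sigma_1-\sigma_1^*|^2$. Hence $Q$ has a positive nondegenerate maximum at $\sigma^*=(\sigma_1^*,0,\dots,0)$.

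The function $t\mapsto\Psi(t,\sigma^*)$ has positive definite Hessian and tends to $\infty$ as $|t|\to\infty$. Let $t^*$ be its minimum point. Since $\nabla Q(\sigma^*)=0$, the point $(t^*,\sigma^*)$ is critical and the Hessian there is block diagonal. It is positive definite in $t$ and negative definite in $\sigma$.
\end{proof}

We take $b=\frac{I}{n\omega}\nabla a(0)=-\frac{I}{(p+1)\omega}\nabla K(0)$ and $\beta=0$. With the conventions $\lambda_0=0$ and $\kappa_{k+1}=\lambda_k$,
\begin{equation}\label{grad}
\nabla_{z_i}\Psi=\nabla_{z_i}(b\cdot\zeta_1)+\lambda_{i-1}\nabla_{z_i}\kappa_i+\kappa_{i+1}\nabla_{z_i}\lambda_i,\qquad i=1,\dots,k .
\end{equation}
Let $\Lambda=D^2\Psi(z^*)$. Fix a small closed ball $\cZ$ centred at $z^*$ on which
\begin{equation}\label{newton}
|z-z^*-\Lambda^{-1}\nabla\Psi(z)|\le\tfrac12|z-z^*| .
\end{equation}

\section{One equation for each bubble}\label{system}

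Define
\[
\rho=\ep^{1/(n+2k-3)},\qquad \tau=\rho^{n-2},\qquad \mu_i=\tau\rho^{2(i-1)},\qquad \eta=\tau^{1/(2n)} .
\]
Thus $\mu_i$ is the $i$th rate in Theorem~\ref{main}, and $\mu_1=\tau$, $(\mu_{i+1}/\mu_i)^m=\tau$, $\rho\mu_k=\ep$. The domain $\Omega_\ep$ is the disjoint union of
\[
A_1=\{x\in\Omega:|x|>\rho\mu_1\}\quad\text{and}\quad A_i=\{\rho\mu_i<|x|\le\mu_i/\rho\},\quad 2\le i\le k .
\]
The unknowns are $z\in\cZ$ and an element $\psi$ of the closed convex set
\[
\cB_\ep=\big\{\psi\in C(\Sn)^k:\ \|\psi_i\|_\infty\le\eta,\ \ \|\psi_i\|_2^2\le\eta\tau\ \text{ for all }i\big\}.
\]

\emph{Conventions.} A function with index $i$ is read as a function of $x\in\R^n$, of $y=x/\mu_i$, or of $\theta=\pi_{z_i}(y)\in\Sn$, as convenient. Constants $C,c>0$ do not depend on small $\ep$ or on $(z,\psi)\in\cZ\times\cB_\ep$. Limits as $\ep\to0$ are uniform in $(z,\psi)$.

Given $(z,\psi)$, put
\[
V_i(x)=U_{\mu_iz_i}(x)=\mu_i^{-m}U_{z_i}(x/\mu_i)\asymp\mu_i^m(\mu_i+|x|)^{2-n},\qquad W=\sum_{i=1}^k(-1)^iV_i\,(1+\psi_i).
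\]
We correct the boundary values of $W$, first on $\partial\Omega$ and then on the hole. Let $H$ and $J$ solve
\begin{align*}
LH&=qW\ \text{ in }\Omega, & H&=W\ \text{ on }\partial\Omega,\\
LJ&=0\ \text{ in }\Omega_\ep, & J&=W-H\ \text{ on }\partial\Omega_\ep .
\end{align*}
Then $w=W-H-J$ vanishes on $\partial\Omega_\ep$ and satisfies $Lw=-\Delta W$ in $\Omega_\ep$. We shall solve the system
\begin{equation}\label{S}
\cA\psi_i=E_i(z,\psi):=\one_{A_i}\,K\,f\big((-1)^iw/V_i\big)-1-p\psi_i\quad\text{on }\Sn,\qquad i=1,\dots,k .
\end{equation}
This suffices. Indeed, if $\psi_i\in W^{2,n}(\Sn)$ and \eqref{S} holds, then \eqref{conf} gives
\begin{equation}\label{solves}
Lw=-\Delta W=\sum_i(-1)^iV_i^p\,(1+p\psi_i+E_i)=\sum_i\one_{A_i}Kf(w)=Kf(w)\quad\text{in }\Omega_\ep .
\end{equation}

\section{The estimates}\label{est}

We use the weights
\[
M_1(y)=|y|+|y|^{2-n},\qquad M_i(y)=|y|^{n-2}+|y|^{2-n}\quad(2\le i\le k).
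\]
They satisfy $M_i\ge\max(1,|y|)$ and, directly from the definitions,
\begin{equation}\label{M}
\tau M_i\le C\ \text{ on }A_i,\qquad \tau M_i\ge c\ \text{ off }A_i,\qquad \int_{\R^n}\frac{M_i(y)\,dy}{(1+|y|)^{2n}}<\infty .
\end{equation}
The next lemma says that each bubble feels only its two neighbours, and that the hole acts as a $(k+1)$st bubble.

\begin{lemma}\label{point}
Define $h_i$ on $A_i$ by $(-1)^iw/V_i=1+\psi_i-\tau h_i$. Then $|h_i|\le CM_i$, and for each fixed $y\ne0$,
\[
h_i(y)=\frac{\lambda_{i-1}+\kappa_{i+1}|y|^{2-n}}{U_{z_i}(y)}+o(1).
\]
\end{lemma}

\begin{proof}
\emph{The outer correction.} We claim that
\begin{equation}\label{H}
|H|\le C\sum_{j=1}^k(\mu_j+|x|)^{3/2}\,V_j\quad\text{in }\Omega .
\end{equation}
Let $s=n-\frac32$. Since $2<s<n$, we have the elementary bound
\[
\int_{\R^n}|x-x'|^{2-n}(\mu+|x'|)^{-s}\,dx'\le C(\mu+|x|)^{2-s}\qquad(\mu>0).
\]
Now $|qW|\le C\sum_j\mu_j^m(\mu_j+|x|)^{-s}$ in $\Omega$. So the Green potential of $qW$ is bounded by $C\sum_j\mu_j^m(\mu_j+|x|)^{2-s}$, which is comparable to the right side of \eqref{H}. The rest of $H$ is $L$-harmonic with boundary values $W=O(\mu_1^m)$. It is $O(\mu_1^m)$ by comparison with $\sqrt a$, and is absorbed in the term $j=1$.

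\emph{The hole.} Put $V_{k+1}=\lambda_k\mu_k^{-m}\ep^{n-2}G$. On $\{|x|=\ep\}$ we have $V_k=\mu_k^{-m}(\lambda_k+o(1))$, while $H$ and $V_1,\dots,V_{k-1}$ are $o(\mu_k^{-m})$. By \eqref{G}, $J=(-1)^kV_{k+1}(1+o(1))$ there. Both $J$ and $V_{k+1}$ are $L$-harmonic in $\Omega_\ep$ and vanish on $\partial\Omega$. By comparison, the same relation holds uniformly in $\Omega_\ep$. Since also $\|\psi_j\|_\infty\to0$, we get, uniformly on $A_i$,
\begin{equation}\label{h}
h_i=(-1)^i\frac{H}{\tau V_i}-\sum_{1\le j\le k+1,\ j\ne i}(-1)^{i+j}\,(1+o(1))\,\frac{V_j}{\tau V_i}.
\end{equation}

\emph{Rescaling.} Write $o_y(1)$ for a function that is bounded by $C$ and tends to $0$ for each fixed $y\ne0$. The quantity $\mu_i^mV_j(\mu_iy)$ equals $\tau^{i-j}U_{z_j}(\rho^{2(i-j)}y)$ if $j\le k$, and $\tau^{k+1-i}\lambda_k\mu_i^{n-2}G(\mu_iy)$ if $j=k+1$. Hence
\[
\frac{V_j}{\tau V_i}=\frac{\tau^{|i-j|-1}}{U_{z_i}(y)}\times
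\begin{cases}\lambda_j+o_y(1),& 1\le j<i,\\[2pt] (\kappa_j+o_y(1))\,|y|^{2-n},& i<j\le k+1.\end{cases}
\]
These ratios are at most $CM_i$, because $1/U_{z_i}\le C(1+|y|)^{n-2}$ and the first case requires $i\ge2$. Only $j=i\pm1$ survive in the limit, and they give the stated expression.

It remains to see that $H/(\tau V_i)=o_y(1)M_i$. In \eqref{H}, a term with $j\ne i$ contributes one of the above ratios times $(\mu_j+|x|)^{3/2}=o_y(1)$. The term $j=i$ contributes
\[
\tau^{-1}(\mu_i+|x|)^{3/2}\le(\mu_i+|x|)^{1/2}(1+|y|)=o_y(1)M_i.\qedhere
\]
\end{proof}

The obstruction to solving \eqref{S} is the vector $F=(F_1,\dots,F_k)$, where
\[
F_i(z,\psi)=-\frac1{\omega\tau}\int_{\R^n}E_i\,U_{z_i}^p\,\nabla_{z_i}U_{z_i}\,dy\ \in\R^{n+1}.
\]
By \eqref{conf}, $F_i$ is a nonzero multiple of $\int_{\Sn}E_i\,\theta\,d\theta$. Thus $F_i=0$ if and only if $E_i\perp\ker\cA$.

\begin{lemma}\label{err}
We have $\|E_i\|_\infty\le C$, $\|E_i\|_1\le C\tau$ and $F(z,\psi)=\nabla\Psi(z)+o(1)$.
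\end{lemma}

\begin{proof}
Write $E_i=D_i+N_i$, where
\[
D_i=\one_{A_i}Kf(1+\psi_i-\tau h_i)-f(1+\psi_i),\qquad N_i=f(1+\psi_i)-1-p\psi_i .
\]
Since $f$ is smooth near $1$, $|N_i|\le C\psi_i^2$. So $N_i$ is bounded and $\|N_i\|_1\le C\eta\tau=o(\tau)$.

On $A_i$ we have $|\tau h_i|+|K-1|\le C\tau M_i\le C$, and $f$ is locally Lipschitz. Off $A_i$, $D_i$ is bounded and $\tau M_i\ge c$. In both cases
\[
|D_i|\le C\min(1,\tau M_i).
\]
The round measure is comparable to $(1+|y|)^{-2n}dy$, so \eqref{M} gives both bounds on $E_i$.

For fixed $y\neq0$ and small $\ep$, the point $\mu_iy$ lies in $A_i$. As $f\in C^1$ and $f'(1)=p$, Lemma~\ref{point} gives
\[
\tau^{-1}D_i(y)=\one_{\{i=1\}}\nabla K(0)\cdot y-p\,\frac{\lambda_{i-1}+\kappa_{i+1}|y|^{2-n}}{U_{z_i}(y)}+o(1).
\]
Apply dominated convergence, with majorant $CM_i(1+|y|)^{-2n}$, along an arbitrary sequence of triples $(\ep,z,\psi)$ with $\ep\to0$. We obtain
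\[
F_i=\frac1\omega\int_{\R^n}\Big[\big(\lambda_{i-1}+\kappa_{i+1}|y|^{2-n}\big)\nabla_{z_i}\big(U_{z_i}^p\big)-\one_{\{i=1\}}\frac{\nabla K(0)\cdot y}{p+1}\,\nabla_{z_i}\big(U_{z_i}^{p+1}\big)\Big]dy+o(1).
\]
Differentiating \eqref{int} in $z_i$ shows that the main term is the right side of \eqref{grad}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{fix}

\emph{Existence.} Let $e_\ep$ be the supremum of $|\Lambda^{-1}(F-\nabla\Psi)|$ over $\cZ\times\cB_\ep$. By Lemma~\ref{err}, $e_\ep\to0$. For small $\ep$, the closed ball $\cZ_\ep$ of centre $z^*$ and radius $2e_\ep$ therefore lies in $\cZ$. On $\cZ_\ep\times\cB_\ep$ define
\[
\Phi(z,\psi)=\big(z-\Lambda^{-1}F(z,\psi),\ TE_1(z,\psi),\dots,TE_k(z,\psi)\big).
\]
By \eqref{newton}, the first component lies in $\cZ_\ep$. By Lemma~\ref{err}, $\|E_i\|_n\le C\tau^{1/n}=C\eta^2$, so
\[
\|TE_i\|_\infty\le C\eta^2,\qquad \|TE_i\|_2^2=\int_{\Sn}E_i\,T^2E_i\le\|E_i\|_1\,\|T^2E_i\|_\infty\le C\eta^2\tau .
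\]
Thus $\Phi$ maps $\cZ_\ep\times\cB_\ep$ into itself once $C\eta\le1$.

For fixed $\ep$, the function $w\in C(\overline{\Omega_\ep})$ depends continuously on $(z,\psi)$. Since $\partial A_i$ has measure zero, bounded convergence shows that $E_i\in L^n(\Sn)$ does too. Hence $\Phi$ is continuous. Its range is relatively compact because $T$ is compact. By Schauder's theorem, $\Phi$ has a fixed point $(z,\psi)$.

At this point $F=0$ and $\psi_i=TE_i$, so \eqref{S} holds. By \eqref{solves}, $w$ solves \eqref{Pw}. It is bounded, so $w\in H^1_0(\Omega_\ep)$ by elliptic regularity, and $u_\ep=w/\sqrt a$ solves \eqref{P}.

\emph{Asymptotics.} Put $(\delta_i,\xi_i)=\mu_iz_i$. These parameters have the stated behaviour, since $|z-z^*|\le2e_\ep$. On $\{|x|=\mu_i\}$, Lemma~\ref{point} gives $(-1)^iw/V_i\to1$, so $u_\ep$ changes sign if $k\ge2$.

Let $V=\sum_{i\le k}(-1)^iV_i$, and note that $V\to0$ in $L^2(\Omega)$. By \eqref{solves},
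\[
L(w-V)=\sum_i(-1)^iV_i^p\,(p\psi_i+E_i)-qV .
\]
The norm of the $i$th summand in $L^{2n/(n+2)}(\R^n)$ is a constant times $\|p\psi_i+E_i\|_{2n/(n+2)}$, which tends to $0$. So $L(w-V)\to0$ in $H^{-1}(\Omega_\ep)$.

Fix $\chi\in C_c^\infty(B(0,2))$ equal to $1$ on $B(0,1)$, and $r_0>0$ with $B(0,2r_0)\subset\Omega$. The function $\widetilde V=(\chi(x/r_0)-\chi(x/\ep))V$ lies in $H^1_0(\Omega_\ep)$, and
\[
\|V-\widetilde V\|_{H^1(\Omega)}\le C\mu_1^m+C(\ep/\mu_k)^m\to0 .
\]
Coercivity of $L$, applied to $w-\widetilde V$, now gives $\|w-V\|_{H^1(\Omega_\ep)}\to0$. Finally, $(a^{-1/2}-1)V\to0$ in $H^1(\Omega)$, because $a(0)=1$ and $\nabla V$ is bounded in $L^2$ and concentrates at $0$. Hence $\|u_\ep-V\|_{H^1(\Omega_\ep)}\to0$. This proves the theorem for $n\ge4$. \qed

\section{Dimension three}\label{three}

When $n=3$, the outer correction $H$ contributes to the limit, as it does in \cite{GMP,CFP}. We only have to replace \eqref{H}.

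Let $R=|x|^{-1}-G$. It solves $LR=q/|x|$ in $\Omega$, with $R=1/|x|$ on $\partial\Omega$. Since $1/|x|\in L^2(\Omega)$, we have $R\in H^2(\Omega)\subset C(\overline\Omega)$.

The function $Y=\tau^{-1/2}W+\kappa_1/|x|$ is $O(1/|x|)$ and tends to $0$ uniformly away from the origin. So $Y\to0$ in $L^2(\Omega)$ and uniformly on $\partial\Omega$. The function $X=\tau^{-1/2}H+\kappa_1R$ solves $LX=qY$ in $\Omega$, with $X=Y$ on $\partial\Omega$. The bound on the Green function, the Cauchy--Schwarz inequality and comparison show that $X\to0$ uniformly. That is,
\[
H=-\tau^{1/2}(\kappa_1R+o(1))\quad\text{uniformly in }\Omega .
\]
In particular $H=o(\mu_k^{-m})$, so \eqref{h} still holds. Its first term is now
\[
(-1)^{i+1}(\mu_i/\mu_1)^{1/2}\,\frac{\kappa_1R(0)+o_y(1)}{U_{z_i}(y)}=O(M_i).
\]
Therefore Lemma~\ref{point} holds with the convention $\lambda_0=R(0)\kappa_1$. Since $\kappa_1^2=\alpha^2d_1$, formula \eqref{grad} holds with this $\lambda_0$ if we take $\beta=\alpha^2R(0)/2$ in Lemma~\ref{crit}. The rest of the proof is unchanged. \qed

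\section{The gradient hypothesis cannot be omitted}\label{nec}

This section is not used in the proof. For $k=1$ and $n\ge4$, the rate in Theorem~\ref{main} is $\delta\asymp\ep^{(n-2)/(n-1)}$, so $\ep\ll\delta\ll\sqrt\ep$. The following proposition shows that the conclusion can fail when $\nabla a(\xi_0)=0$.

\begin{prop}\label{counter}
Let $\Omega=B(0,1)$, $\xi_0=0$ and $a\equiv1$. There is no sequence $\ep\to0$ along which \eqref{P} has solutions $u=\pm U_{\delta,\xi}+o(1)$ in $H^1(\Omega_\ep)$ with $\xi\to0$ and $\ep\ll\delta\ll\sqrt\ep$.
\end{prop}

\begin{proof}
Suppose there is one, with the sign $+$. The Sobolev constant of $H^1(\Omega_\ep)$ is bounded as $\ep\to0$, so $u-U_{\delta,\xi}\to0$ in $L^{p+1}(\Omega_\ep)$. In particular $u^-\to0$ in $L^{p+1}$. Testing the equation with $u^-$ gives $c\|u^-\|_{L^{p+1}}^2\le\|u^-\|_{L^{p+1}}^{p+1}$. Hence $u^-=0$ and $u>0$ for small $\ep$.

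The Kelvin transform $\hat u(x)=(\sqrt\ep/|x|)^{n-2}u(\ep x/|x|^2)$ solves the same problem. For $e\in\mathbb S^{n-1}$ put $g(e)=|\nabla u(e)|^2$ and $\hat g(e)=|\nabla\hat u(e)|^2=\ep^n|\nabla u(\ep e)|^2$. The Pohozaev identities $\int_{\partial\Omega_\ep}|\nabla u|^2\,x\cdot\nu=0$ and $\int_{\partial\Omega_\ep}|\nabla u|^2\,\nu=0$ read $\int g=\int\hat g$ and $\ep\int g\,e=\int\hat g\,e$. The second identity for $\hat u$ reads $\ep\int\hat g\,e=\int g\,e$. Therefore
\begin{equation}\label{poh}
\int_{\mathbb S^{n-1}}g=\int_{\mathbb S^{n-1}}\hat g,\qquad \int_{\mathbb S^{n-1}}g(e)\,e\,de=0 .
\end{equation}
Along a subsequence, one of two cases occurs.
\begin{enumerate}
\item[(i)] $|\xi|/\delta$ is bounded. Let $D=\{\sqrt\ep<|x|<1\}$ and $u^*=\hat u$.
\item[(ii)] $|\xi|/\delta\to\infty$. Let $D=\{x\in\Omega_\ep:x\cdot\xi<0\}$, and let $u^*$ be the reflection of $u$ in the hyperplane $\xi^\perp$.
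\end{enumerate}
In both cases $u=u^*$ on $\partial D$, and $\|u\|_{L^{p+1}(D)}\to0$ while $\|u^*\|_{L^{p+1}(D)}\ge c$. As in the method of moving planes, $v=(u-u^*)^+$ satisfies
\[
\int_D|\nabla v|^2\le p\int_Du^{p-1}v^2\le C\|u\|_{L^{p+1}(D)}^{p-1}\int_D|\nabla v|^2,
\]
so $v=0$ for small $\ep$. Thus $u^*-u$ is nonnegative, superharmonic and not identically zero in $D$. By Hopf's lemma, $|\nabla u|<|\nabla u^*|$ almost everywhere on $\partial D\cap\mathbb S^{n-1}$. In case (i) this gives $\int g<\int\hat g$. In case (ii) it gives $\int g(e)\,e\cdot\xi\,de>0$. Both contradict \eqref{poh}.
\end{proof}

\end{document}
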